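\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\half}{{\lfloor d/2\rfloor}}
\title{Approximately Counting Multidimensional Knapsack Solutions:\\
Almost Linear Time for Three Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Consider $n$ items with arbitrary nonnegative integer weights in a fixed
number $d$ of knapsack constraints. For any constant $\delta>0$, we
estimate the number of subsets satisfying all constraints, within
relative error $\varepsilon$, in randomized time
$O(n^{1+\delta}\varepsilon^{-2-\delta})$ if $d\le3$ and
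$O(n^{(d+2)/4+\delta}\varepsilon^{-2-\delta})$ if $d\ge4$. Dyer's
algorithm of 2003 takes time $O(n^{2d+1}+n^{d+1}\varepsilon^{-2})$, and
almost linear time was known only for one constraint. For every fixed
$d$ and every weight matrix, our algorithm is almost linear in $n$ at all
but an $O(1/\log n)$ fraction of the capacity vectors.

We represent about $n^d$ random subsets implicitly, as a product of short
lists, and find the feasible ones without examining the others. The search
rests on an exchange argument: when two solutions swap parts, one of the
two results satisfies at least half of the constraints.
\end{abstract}

\section{Introduction}
Fix $d\ge1$. Let $T\in\mathbb Z_{>0}^d$ be a capacity vector and let
$w_1,\ldots,w_n\in\mathbb Z_{\ge0}^d$ be weight vectors, with entries
$w_{li}$. For $x\subseteq[n]$ put $w(x)=\sum_{i\in x}w_i$, and let
\[
 Z=\#\{x\subseteq[n]:\ w_l(x)\le T_l\text{ for all }l\in[d]\}
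\]
be the number of feasible sets. Its exact computation is \#P-hard already
for $d=1$, so we ask for an estimate with relative error $\varepsilon$.

For one constraint, the dependence on $n$ is now essentially settled.
Dyer's bound $\widetilde O(n^{5/2}+n^2\varepsilon^{-2})$~\cite{Dyer} was
lowered to $\widetilde O(n^{3/2}\varepsilon^{-2})$ by Feng and
Jin~\cite{FJ}, to $\widetilde O(n\varepsilon^{-2})$ by Jin, Park, and
Saha~\cite{JPS}, and to $O(n+\varepsilon^{-1-\delta})$ by Chen, Ma, Mao,
and Zhang~\cite{CMMZ}. The last paper is our starting point.

The problem with several constraints has not shared in this progress.
Dyer et al.~\cite{DFKKPV} solved it in subexponential time. Morris and
Sinclair~\cite{MS} obtained polynomial time for each fixed $d$ by a random
walk, and Gopalan, Klivans, and Meka~\cite{GKM} later did so
deterministically. Dyer~\cite{Dyer} gave a randomized algorithm with
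running time $O(n^{2d+1}+n^{d+1}\varepsilon^{-2})$. It samples from a
relaxation in which every constraint may be exceeded slightly. Deleting
one item per constraint repairs a relaxed solution, so the relaxation is
larger by a factor of $O(n^d)$. This factor can be attained, and rejection
sampling pays for it in full. For $d\ge2$ we know of no published bound in
which $n$ has an exponent below $d+1$.

\subsection{Our results}
\begin{theorem}\label{main}
Fix $d\ge1$ and $\delta>0$. There is a randomized algorithm that, for any
weights, any capacities and any $0<\varepsilon<1$, outputs $\widehat Z$
with $|\widehat Z-Z|\le\varepsilon Z$ with probability at least $2/3$, in
time
\[
 O(n^{1+\delta}\varepsilon^{-2-\delta})\quad\text{if }d\le3,\qquad
 O(n^{(d+2)/4+\delta}\varepsilon^{-2-\delta})\quad\text{if }d\ge4 .
\]
\end{theorem}

At constant accuracy this replaces Dyer's $n^5$ for two constraints, and
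his $n^7$ for three, by $n^{1+\delta}$. The optimization problem behaves
differently. With two constraints it has no efficient approximation scheme
unless $\mathrm{FPT}=\mathrm W[1]$~\cite{KS}; see also~\cite{BKW}. Our
second result says that the dependence of the exponent on $d$ comes only
from rare capacities.

\begin{theorem}\label{generic}
Fix $d\ge1$ and $\delta>0$. With probability at least $2/3$, the same
algorithm outputs such an estimate within time
$O(n^{1+\delta}\varepsilon^{-2-\delta})$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item The weights and $T^0\in\mathbb Z_{>0}^d$ are arbitrary, and $T$ is an
integer point of $\prod_l[T^0_l,2T^0_l)$ outside an exceptional set that
contains an $O(1/\log n)$ fraction of these points.
\item The capacities are arbitrary, all weights are positive, and weights
in the same constraint differ by a factor of at most $\ln n$.
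\end{enumerate}
\end{theorem}

For $d=1$, the algorithm of~\cite{CMMZ} remains faster than ours. We also
do not prove that the exponent $(d+2)/4$ is optimal; see
Section~\ref{discussion}.

\paragraph{Model of computation.}
We use the word RAM of~\cite{JPS,CMMZ}, with words of
$\Theta(\log(n/\varepsilon)+\log\max_lT_l)$ bits and access to random
words. The estimate is output in floating point.

\subsection{Overview of the proof}
\paragraph{Samples in product form.}
We keep Dyer's repair argument and record one refinement: the relaxed
solutions that violate at most $r$ constraints number $O(n^r)Z$. We split
the items into constantly many random blocks and prescribe the weight in
each block up to a small cell. If the cells add up correctly, every
combination of pieces from them is a relaxed solution. Thus one list of
samples per block represents a number of relaxed solutions equal to the
product of the list sizes. We arrange that about one combination is
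feasible, so about $n^r$ at most violate $r$ constraints.

\paragraph{Half of the constraints.}
Meeting in the middle~\cite{HS} would search these combinations in time
about $n^{d/2}$. To do better, let $(a,b)$ and $(a',b')$ be feasible.
The weights of $(a,b')$ and $(a',b)$ add up to at most $2T$, so one of them
violates at most $d/2$ constraints. There are only about $n^{d/2}$
combinations of that kind. Hence feasible combinations cannot be spread
over many left parts and many right parts at once. An algorithmic form of
this observation reduces the search space to size about $n^{d/2}$, and we
then meet in the middle.

\paragraph{Short lists.}
A product of lists may miss the solutions even when it contains one in
expectation. We sample from a tilted law, following~\cite{JPS,CMMZ}, under
which the solutions have inverse-polynomial probability. Feasibility then
carries only $O(\log n)$ bits of information. A random partition spreads
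these bits over the blocks, and lists of length about $n$ suffice. Long
lists are needed only for items that are rarely selected, so all lists can
be generated in almost linear time.

\paragraph{From hitting to counting.}
The preceding step shows that each large family of solutions is hit with
inverse-polylogarithmic probability. We turn this into an estimate by
charging every solution to the first experiment that would find it, in the
manner of Karp and Luby~\cite{KL}.

\subsection{Organization}
Section~\ref{prelim} introduces the tilt and the relaxation.
Section~\ref{listing} gives the search procedure.
Section~\ref{sampling} constructs the lists, and Section~\ref{hitting}
proves that they hit the solutions. Section~\ref{counting} proves both
theorems. Section~\ref{discussion} describes what remains open.

\section{Preliminaries}\label{prelim}
This section supplies a product law that gives the feasible sets
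inverse-polynomial mass, two standard probability estimates, and the
bounds on the relaxation that determine the running time.

\subsection{Notation and conventions}
Items with $w_i\not\le T$ are deleted. Constants may depend on $d$ and
$\delta$, and instances of bounded size are solved by enumeration. Put
\[
 L=\lceil\ln n\rceil,\qquad \omega=L^{-(d+1)},\qquad K=\lceil n^\gamma\rceil .
\]
We write $f\lesssim g$ for $f\le L^{O(1)}g$, and $f\approx g$ if
$f\lesssim g\lesssim f$. In $K^{O(d)}$ the constant in the exponent is
absolute. Such a factor absorbs $L^{O(1)}$, and it is at most $n^\delta$
once the constant $\gamma>0$ is small enough. A quantity is
\emph{negligible} if it is $e^{-\Omega(L^2)}$.

Sums of weights are computed exactly. Probabilities and other real
quantities are computed with $L^{O(1)}$ significant bits. This changes the
law of a polynomial-time execution negligibly, so we analyze exact
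arithmetic.

\subsection{A tilt of polynomial price}
For $\theta\in\mathbb R_{\ge0}^d$, let $Q_\theta$ select each item $i$
independently with probability $1/(1+e^{\theta\cdot w_i})$, and put
$C_\theta=e^{\theta\cdot T}\prod_i(1+e^{-\theta\cdot w_i})$. Then
$Q_\theta(x)=e^{\theta\cdot(T-w(x))}/C_\theta$, so $Z\le C_\theta$. The
next lemma is a coarse multidimensional analogue of the price bounds
in~\cite{JPS,CMMZ}. Logistic random objectives were used for counting by
Barvinok and Samorodnitsky~\cite{BS}.

\begin{lemma}\label{tilt}
In time $\lesssim n$ one can find $\theta\ge0$ with $C_\theta=O(n^{3d})Z$.
\end{lemma}
\begin{proof}
Scale the rows so that $T=\mathbf 1$. Let $C_*$ be the minimum of
$C_\theta$ on $[0,n^2]^d$. The function $\ln C_\theta$ is convex and
$O(n)$-Lipschitz, so the ellipsoid method~\cite{GLS} finds $\theta$ with
$C_\theta\le2C_*$ using $L^{O(1)}$ evaluations. It remains to bound $C_*$.

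Take independent $g_i$ with $\Pr(g_i>t)=\eta(t):=1/(1+e^t)$. Their density
is $\eta(1-\eta)\le\eta$. Maximize $g\cdot y$ over $y\in[0,1]^n$ with
$\sum_iy_iw_i\le\mathbf 1$. An optimal basis gives sets $B\subseteq[n]$
and $I\subseteq[d]$ of equal size, with $(w_{li})_{l\in I,i\in B}$
nonsingular, and a dual vector $\theta\ge0$ supported on $I$. The rows in
$I$ are tight, and $g_i=\theta\cdot w_i$ on $B$. Outside $B$, the vector
$y$ is the indicator of a set $x$, with $g_i\ge\theta\cdot w_i$ on $x$ and
$g_i\le\theta\cdot w_i$ elsewhere. Thus $x$ is feasible and
$w_l(x\cup B)\ge1$ for $l\in I$. With probability at least $1/2$ all
$g_i\le n$, and then duality gives $\sum_l\theta_l\le n^2$.

Fix a triple $(x,B,I)$ with these properties. Change variables from
$(g_i)_{i\in B}$ to $(\theta_l)_{l\in I}$. The Jacobian is at most $d!$,
so the triple occurs with $\theta\in[0,n^2]^I$ with probability at most
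\[
 d!\int_{[0,n^2]^I}Q_\theta(x\cup B)\,d\theta\le d!\,n^{2d}/C_* .
\]
There are $O(n^d)Z$ triples. Hence $1/2\le O(n^{3d})Z/C_*$.
\end{proof}

Fix this $\theta$ and write $C=C_\theta$. Let $u_i$ be
$\min(\theta\cdot w_i,L)$ rounded down to a multiple of $1/n$. Let $Q$ be
the product law with marginals $p_i=1/(1+e^{u_i})\in[1/(4n),1/2]$, and put
$u(x)=\sum_{i\in x}u_i$. Since
$1+e^{-u_i}\le e^{2/n}(1+e^{-\theta\cdot w_i})$, every feasible $x$
satisfies
\begin{equation}\label{Qlow}
 u(x)\le\theta\cdot T,\qquad
 Q(x)\ge e^{\theta\cdot T-u(x)-2}/C\ge e^{-2}/C .
\end{equation}
Importance sampling from $Q$ therefore estimates $Z$ with
$O(n^{3d}\varepsilon^{-2})$ samples. If
$\varepsilon\le n^{-(3d+2)/\delta}$, this takes time
$O(\varepsilon^{-2-\delta})$. From now on we assume
$\varepsilon>n^{-(3d+2)/\delta}$, and we put $A=3d+1+(3d+2)/\delta$.

\subsection{Sums of independent vectors}
In both lemmas the dimension is fixed.

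\begin{lemma}\label{anti}
Let $Y$ be a sum of independent random vectors of length $O(1)$, and let
$\Sigma$ be its covariance matrix. Every unit cube contains $Y$ with
probability $O(\det(I+\Sigma)^{-1/2})$.
\end{lemma}
\begin{proof}
For any constant $c>0$, Esseen's inequality~\cite{Esseen} bounds the
probability by a constant times
$\int_{|\xi|\le c}|\E e^{i\xi\cdot Y}|\,d\xi$. Symmetrize each summand and
use $\cos t\le1-t^2/3$ for $|t|\le1$. For small $c$ this bounds the
integrand by $e^{-\xi^\top\Sigma\xi/3}$.
\end{proof}

\begin{lemma}\label{conc}
Let $|v_i|=O(1)$, $q_i\ge0$ and $\Gamma=L^3I+\sum_iq_iv_iv_i^\top$. Let
$\xi_i\in[0,1]$ be independent with $cq_i\le\E\xi_i\le2q_i$, where
$0<c\le1$ is a constant. Except with negligible probability,
\[
 L^3I+\sum_i\xi_iv_iv_i^\top\succeq\frac c2\Gamma,\qquad
 \Bigl\|\Gamma^{-1/2}\sum_i(\xi_i-\E\xi_i)v_i\Bigr\|_\infty\le L^2 .
\]
\end{lemma}
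\begin{proof}
The vectors $z_i=\Gamma^{-1/2}v_i$ satisfy $|z_i|^2=O(L^{-3})$ and
$\sum_iq_i|z_i|^2=O(1)$. Each entry of $\sum_i\xi_iz_iz_i^\top$ has
summands and variance of size $O(L^{-3})$. Each entry of $\sum_i\xi_iz_i$
has summands of size $O(L^{-3/2})$ and variance $O(1)$. Apply Bernstein's
inequality to each entry.
\end{proof}

\subsection{Nearly feasible sets}
Let $m_l(x)=\max_{i\in x}w_{li}$, with $m_l(\emptyset)=0$. Call $x$
\emph{nearly feasible} if $w_l(x)\le T_l+\omega m_l(x)$ for all $l$.
Define $\nu_r$ so that exactly $\nu_rZ$ nearly feasible sets violate at
most $r$ constraints. Part (a) below is Dyer's argument~\cite{Dyer}.

\begin{lemma}\label{nu}
(a) Always $\nu_r\le(n+1)^r$. (b) In both cases of
Theorem~\ref{generic}, $\nu_d\lesssim n$.
\end{lemma}
\begin{proof}
For (a), delete a heaviest item for each violated constraint. The result
is feasible and has at most $(n+1)^r$ preimages. In case (b) of
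Theorem~\ref{generic}, every item has weight at least $\omega m_l(x)$ in
every row $l$. One deletion then repairs all rows, so $\nu_d\le n+1$.

For case (a) of Theorem~\ref{generic}, let $T$ range over the real box
$\mathcal T=\prod_l[T_l^0,2T_l^0)$. This suffices, because rounding $T$
down preserves $Z=Z(T)$ and creates no nearly feasible sets. If a nearly
feasible $x$ violates row $l$, then $T^0_l/n\le m_l(x)\le4T^0_l$. For such
$l$ let $\Delta_l$ be the largest power of two not exceeding $m_l(x)$, and
put $\Delta_l=0$ for the other rows. Over all of $\mathcal T$, only
$O(L^d)$ vectors $\Delta$ arise. Put $q=\lfloor1/(2\omega)\rfloor$ and
\[
 F_\Delta(T)=\#\{x:\ w(x)\le T,\ m_l(x)\ge\Delta_l\text{ for all }l\}.
\]
Then $\nu_dZ(T)\le\sum_\Delta F_\Delta(T+\Delta/q)$. Moreover
$F_\Delta\le Z$, and deletion gives $F_\Delta(T+\Delta)\le(n+1)^dZ(T)$.

Call $T\in\mathcal T$ bad for $\Delta$ if
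$F_\Delta(T+\Delta/q)>(n+1)Z(T)$. Suppose a progression of $q$ points
with step $\Delta/q$ contains $b\ge1$ bad points, the first being $T'$.
Chaining their inequalities gives $F_\Delta(T'+\Delta)>(n+1)^bZ(T')$, so
$b<d$. The progressions meeting $\mathcal T$ start in a set of volume at
most $5^d\operatorname{vol}\mathcal T$. Integrating over the starting
point shows that at most a $d5^d/q$ fraction of $\mathcal T$ is bad for
$\Delta$. The union over $\Delta$ is an $O(L^d\omega)=O(1/L)$ fraction,
and outside it $\nu_d=O(L^dn)$.
\end{proof}

\section{Listing the feasible tuples}\label{listing}
This section proves the search bound used in Section~\ref{counting}. It is
independent of how the lists are produced. Let $k$ be a constant. We are
given $k$ lists, each containing at most $N$ vectors of $\mathbb Z^d$,
where $K\le N\le n^{O(1)}$. A \emph{tuple} chooses one entry from each
list. Let $R_r$ be the number of tuples whose sum exceeds $T$ in at most
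$r$ coordinates.

\begin{proposition}\label{list}
All $R_0$ feasible tuples can be listed in expected time
\[
 K^{O(d)}\Bigl(N+(NR_\half)^{1/2}
 +\min\bigl\{R_{d-1}^{2/5},\,(N^3R_{d-1})^{1/4}\bigr\}+R_0\Bigr).
\]
\end{proposition}

We first remove ties. Replace the $t$th vector $z$ of list $j$ by
$N^kz+(t-1)N^{j-1}\mathbf 1$, and replace $T$ by
$N^kT+(N^k-1)\mathbf 1$. No comparison with $T$ changes. Distinct partial
tuples on the same lists now have distinct sums in every coordinate.

\begin{lemma}[Pruning]\label{prune}
Let $\cA$ and $\cB$ be sets of partial tuples on complementary groups of
lists. Suppose each is the product of two explicit sets of size at most
$M$. In expected time $K^{O(d)}M$ one can cover the feasible tuples of
$\cA\times\cB$ by $O(1)$ rectangles $\cA'\times\cB'$, each satisfying
\[
 |\cA'|\le K\qquad\text{or}\qquad|\cA'|\,|\cB'|\le K^{2d+2}R_\half .
\]
The size of each side is known, and it can be listed in time $K^{O(d)}M$
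plus its size.
\end{lemma}
\begin{proof}
Identify a member of $\cA$ with its sum $a$, and a member of $\cB$ with
$b=T-(\text{its sum})$. A pair is feasible exactly when $a\le b$. Start
with the rectangle $\cA\times\cB$.

\paragraph{Step 1: processing a rectangle.}
Discard $\cA'\times\cB'$ if it is empty, and output it if $|\cA'|\le K$.
Otherwise cut each coordinate axis into $K$ intervals, each containing
that coordinate of at most $2|\cA'|/K$ points of $\cA'$. This gives a grid
of boxes indexed by $[K]^d$. A box is \emph{$\cA$-heavy} if it holds at
least $|\cA'|/K^{d+1}$ points of $\cA'$. Define \emph{$\cB$-heavy} in the
same way. An $\cA$-heavy box $U$ is \emph{supported} if $U\le U''$
coordinatewise for some $\cB$-heavy box $U''$.

Suppose two supported boxes $U,U'$ differ in every coordinate. By
symmetry we may assume $U_l<U'_l$ for at least $d/2$ indices $l$. Take a
$\cB$-heavy box $U''\ge U'$. Every $a\in U$ and $b\in U''$ satisfy
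$a_l<b_l$ at those indices. Therefore
$|\cA'||\cB'|/K^{2d+2}\le R_\half$, and we output the rectangle.

Otherwise every supported box shares a coordinate with any fixed one, so
the supported boxes hold at most $2d|\cA'|/K$ points of $\cA'$. Let
$\cA''$ be the points of $\cA'$ whose box is supported or is not
$\cA$-heavy. Let $\cB''$ be the points of $\cB'$ whose box is not
$\cB$-heavy. Then
\[
 |\cA''|\le(2d+1)|\cA'|/K,\qquad |\cB''|\le|\cB'|/K .
\]
If $a\le b$ and $b\notin\cB''$, then $a\in\cA''$. We recurse on
$\cA''\times\cB'$ and $\cA'\times\cB''$.

\paragraph{Step 2: the cost.}
Each recursive step divides the area by at least $K/(2d+1)$. The initial
area is at most $N^k$, so the recursion has constant depth. Consequently
each side is the intersection of $\cA$ or $\cB$ with a union of $O(K^d)$
disjoint boxes.

To count, sample or list the points of a sumset $X+Y$ in a box, build a
range tree~\cite{Bentley} on $Y$ and query it once per element of $X$.
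This takes time $\lesssim M$, plus the output size. The cutting values
are found by quickselect with uniformly sampled pivots, in $O(L)$ expected
rounds each. In total we make $K^{O(d)}$ box queries in expectation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{list}]
We arrange the lists in four small groups and then prune until two
explicit sets remain.

\paragraph{Step 1: reducing the product of the sizes.}
Sort each list by its first coordinate and split it into the rank
intervals $[2^t,2^{t+1})$. Consider each of the $L^{O(1)}$ choices
$(t_1,\ldots,t_k)$ of intervals. If the tuple with ranks $2^{t_j}$
violates the first constraint, discard the choice. Otherwise every tuple
with ranks at most $2^{t_j}$ satisfies that constraint, so
$\prod_j2^{t_j}\le R_{d-1}$. We may thus assume that the lists are
nonempty and that their sizes have product $P\le R_{d-1}$.

\paragraph{Step 2: four groups.}
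The size of a group of lists is the product of their sizes. Take the
lists in decreasing order of size, and add each to the currently smallest
of four groups. Suppose a group receives several lists. Let $z\le N$ be
the size of its last list and $y\ge z$ its size before that addition.
Then $y^4z\le P$, so $yz\le P^{2/5}$ and $yz\le(N^3P)^{1/4}$. With
$R'=K^{2d+2}R_\half$, all groups have size at most
\[
 M=\max\bigl\{N,\ (NR')^{1/2},\ \min\{P^{2/5},(N^3P)^{1/4}\}\bigr\}.
\]
Write out the products of two groups as explicit sets $X,Y$. Call the
products of the other two $G_1,G_2$.

\paragraph{Step 3: absorbing the remaining lists.}
Suppose $G_1$ and $G_2$ involve at least two lists in total. If one of
them involves none, move a list to it. Apply Lemma~\ref{prune} to
$\cA=X\times G_1$ and $\cB=G_2\times Y$. In each rectangle the smaller
side has size at most $M$. If this side is $\cA'$, replace $X$ by $\cA'$
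and $G_1$ by the empty product. Otherwise treat $Y$ and $G_2$ in the same
way. Recurse; the number of remaining lists has decreased.

Finally, suppose at most one list remains, say in $G_1$. Apply
Lemma~\ref{prune} to $\cA=X\times G_1$ and $\cB=Y$. In each rectangle,
either $|\cA'|\le M$ or $|G_1||\cB'|\le NR'/M\le M$. Write out the smaller
of $\cA'$ and $G_1\times\cB'$, and match it against $Y$ or $X$,
respectively, with a range tree. This reports the feasible pairs in time
$\lesssim M+R_0$. There are $O(1)$ branches, and we remove duplicates by
sorting. The algorithm never uses the values $M$ or $R_r$.
\end{proof}

\section{Sampling a product of lists}\label{sampling}
This section defines random experiments that generate lists in time
$K^{O(d)}n$. All their tuples are nearly feasible, and the sampling rate
is known. The structure of the blocks is used again in
Section~\ref{hitting}.

\subsection{Profiles, blocks and frames}
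\paragraph{Profiles.}
For feasible $x$, let $\Delta_l$ be the largest power of two not exceeding
\[
 \max\{T_l-w_l(x),\,m_l(x)\}\in[T_l/(n+1),\,T_l],
\]
and let $h=\lfloor u(x)\rfloor$. The pair $(\Delta,h)$ is the
\emph{profile} of $x$. A profile is \emph{retained} if
$h\ge\theta\cdot T-L^2$. By \eqref{Qlow} there are $L^{O(1)}$ retained
profiles, and the other profiles contain at most $Ce^{3-L^2}$ feasible
sets. This is a negligible fraction of $Z$.

Fix a retained profile. Define $v_i\in[0,2]^{d+1}$ by
\[
 v_{0i}=u_i/L,\qquad v_{li}=\min(w_{li}/\Delta_l,2)\quad(l\in[d]),
\]
and put $v(x)=\sum_{i\in x}v_i$. Item $i$ is \emph{large} in row $l$ if
$w_{li}\ge\Delta_l$. It is \emph{oversized} if $w_{li}\ge2\Delta_l$ for
some $l$.

\paragraph{Blocks and layers.}
Item $i$ has \emph{level} $t$ if $K^{-t-1}<p_i\le K^{-t}$. Levels range
from $0$ to $t_*=\lfloor\log_K4n\rfloor=O(1)$. For each level create
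$k_0$ blocks, where $k_0$ is a sufficiently large constant. Number all
$k=k_0(t_*+1)$ blocks so that block $k$ has level $0$. A block $j$ of
level $t$ \emph{accepts} the items of level at least $t$, and we put
\[
 N_j=K^{t+4}\le N:=4nK^4 .
\]
A random \emph{labeling} sends each item independently to a uniform block
among those accepting it. It also gives the item an independent
\emph{layer} in $\{0,\ldots,t_*+1\}$, which is at least $a$ with
probability $K^{-a}$. A subset of a block is called a \emph{piece}. For a
piece $y$ of block $j$, we write $Q(y)$ for its probability under the
marginal of $Q$ on that block.

\paragraph{Frames.}
Partition $\mathbb R^{d+1}$ into half-open grid cubes of side $\omega/k$.
A \emph{cell} is a cube together with a set $F\subseteq[d]$ of flags. A
piece $y$ lies in the cell if it has no oversized item, $v(y)$ is in the
cube, and $F$ is the set of rows in which $y$ has a large item. A
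\emph{frame} assigns a cell to each block. It contains $x$ if each piece
of $x$ lies in the assigned cell.

Let $c$ be the sum of the lower corners of the cubes of a frame. Its
members satisfy $c\le v(x)<c+\omega\mathbf 1$. The frame is
\emph{admissible} if
\begin{equation}\label{adm}
 |Lc_0-h|\le1,\qquad T_l/\Delta_l-3\le c_l\le T_l/\Delta_l\quad(l\in[d]),
\end{equation}
and $c_l+\omega\le T_l/\Delta_l$ for every row $l$ that no cell flags.

\begin{lemma}\label{frames}
For every labeling, each feasible set with the fixed profile lies in an
admissible frame. Each member $x$ of an admissible frame is nearly
feasible and has $h-1\le u(x)\le h+2$.
\end{lemma}
\begin{proof}
A feasible set with this profile has no oversized item, and its slack in
row $l$ is below $2\Delta_l$. This gives \eqref{adm}. If it has no large
item in row $l$, its slack is at least $\Delta_l$, which gives the last
condition. Conversely, a member of an admissible frame can violate only a
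flagged row $l$, and only by less than
$\omega\Delta_l\le\omega m_l(x)$. The range of $u(x)$ follows from
\eqref{adm}.
\end{proof}

\subsection{Sampling inside a cell}
For a block $j$ and a layer $a$, put
\[
 \Gamma_{ja}=L^3I+K^{-a}\sum_{i\text{ accepted by }j}p_iv_iv_i^\top,
 \qquad V_{ja}=(\det\Gamma_{ja})^{1/2},\qquad V_j=V_{j0}.
\]
These quantities do not depend on the labeling. They satisfy
\[
 1\le V_j\le V_k\le n^{O(1)},\qquad V_{j,t_*+1}\approx1,\qquad
 1\le V_{ja}/V_{j,a+1}\le K^{(d+1)/2}.
\]

For a piece $y$, let $y_{\ge a}$ be its part in layers at least $a$. Let
$z_{ja}$ be the mean of $v(y_{\ge a})$ in block $j$, taken over both $Q$
and the labeling. Fix a parallelepiped $\Pi_{ja}$ with short rational
vertices that lies between
$z_{ja}+L^2\Gamma_{ja}^{1/2}[-1,1]^{d+1}$ and its concentric double. Let
$\Pi^+_{ja}$ be the concentric double of $\Pi_{ja}$. It contains
$\Pi_{ja}+[-1,1]^{d+1}$, has volume $\approx V_{ja}$, and is covered by
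$\lesssim V_{ja}$ unit cubes.

A piece $y$ of block $j$ is \emph{typical} if $v(y_{\ge a})\in\Pi_{ja}$
for all $a$. A set is typical if all its pieces are. A labeling is
\emph{regular} if, for all $j$ and $a$,
\[
 L^3I+\sum_{i\text{ in block }j,\text{ layer }a}p_iv_iv_i^\top
 \succeq\Gamma_{ja}/(4k).
\]
By Lemma~\ref{conc}, except with negligible probability the labeling is
regular and a sample from $Q$ is typical.

\begin{lemma}\label{trial}
For each block $j$ there is a known number $\kappa_j\approx V_j$ with the
following property. Given a regular labeling and a cell, one can perform
a \emph{trial} that outputs each typical piece $y$ in the cell with
probability $\kappa_jQ(y)$, and otherwise outputs nothing. This law is
attained up to negligible total variation distance. Performing $N_j$
trials takes expected time $K^{O(d)}n$.
\end{lemma}
\begin{proof}
We fix the piece one layer at a time. Let $c'$ be the lower corner of the
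cube. For $a=0,\ldots,t_*$, draw $M_a=\lceil V_{ja}/V_{j,a+1}\rceil$
independent samples from $Q$ on layer $a$ of the block. A sample $y'$ is
a \emph{candidate} if
\[
 c'-v(\text{part already fixed})-v(y')\in\Pi^+_{j,a+1}.
\]
By regularity and Lemma~\ref{anti}, this has probability
$\lesssim V_{j,a+1}/V_{ja}$. Hence, for a suitable integer $J=L^{O(1)}$,
the probability of more than $J$ candidates is negligible. Choose a
uniform index in $[J]$ and fix the candidate with that index. Stop without
output if there is none. Up to negligible total error, each possible
candidate $y'$ is fixed with probability $(M_a/J)Q(y')$.

Draw the last layer once from $Q$. Output the resulting piece if it is
typical and lies in the cell. Every layer of such a piece passes the
candidate test. So the lemma holds with
$\kappa_j=\prod_a(M_a/J)\approx V_j$.

If the block has level $t$, all its items have $p_i\le K^{-t}$. To sample,
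mark items at rate $K^{-t}$ using geometric jumps, and keep a marked item
with probability $p_iK^t$. This takes expected time $\lesssim nK^{-t}$,
and $N_j=K^{t+4}$.
\end{proof}

We perform only polynomially many trials. By coupling, we may therefore
assume that the law in Lemma~\ref{trial} is exact, and that trials output
nothing when the labeling is not regular.

\subsection{Experiments}
An \emph{experiment} $E$ consists of a retained profile and integers
$b_1,\ldots,b_k\in[0,L^2]$. There are $L^{O(1)}$ experiments. A \emph{run}
of $E$ proceeds as follows.
\begin{enumerate}
\item Draw a labeling.
\item For each $j<k$, take the grid cube containing a uniform point of
$\Pi^+_{j0}$. Choose the corner sum $c$ uniformly among the $L^{O(1)}$
grid points satisfying \eqref{adm}; this determines the cube of block
$k$. Choose all flags uniformly. If the frame is not admissible, return
empty lists.
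\item For each $j$, perform $N_j$ independent trials in the cell of block
$j$. Keep each output independently with probability $2^{-b_j}$. The kept
pieces, with their weight vectors, form list $j$.
\end{enumerate}
The cube of a typical piece lies inside $\Pi^+_{j0}$. Hence all admissible
frames that contain a typical set are chosen with the same known
probability
\begin{equation}\label{pi}
 \pi\approx\prod_{j<k}V_j^{-1}.
\end{equation}
Identify a tuple with the union of its pieces, and put
\[
 \rho_E(x)=\pi\,Q(x)\prod_{j=1}^k2^{-b_j}\kappa_jN_j .
\]
Call $x$ \emph{available} under a labeling if the labeling is regular, $x$
is typical, and $x$ lies in an admissible frame. Given the labeling, the
expected number of tuples equal to $x$ is $\rho_E(x)$ if $x$ is available,
and zero otherwise.

The value $\rho_E(x)$ is a known multiple of $e^{-u(x)}$. Let $\rho_E$ be
its value at $u(x)=h$. By Lemma~\ref{frames}, the lists of a run satisfy
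\begin{equation}\label{ER}
 \E R_r\le3\rho_E\,\nu_rZ .
\end{equation}

\section{Experiments hit every large family}\label{hitting}
This section proves the following proposition, which is the remaining
input to Section~\ref{counting}.

\begin{proposition}\label{hit}
There is a known $p_*\gtrsim1$ with the following property. Let $\cF$ be a
family of feasible sets with a common retained profile and
$Q(\cF)\ge n^{-A}$. Then some experiment $E$ with this profile satisfies
$1/2<\rho_E|\cF|\le1$, and a run of $E$ contains a member of $\cF$ with
probability at least $p_*$.
\end{proposition}

Put $\phi=Q(\cF)$ and $\mu=Q(\,\cdot\mid\cF)$. For $S\subseteq[k]$, let
$U_S$ be the union of the blocks in $S$ and let $x_S=x\cap U_S$. Write
$f_S(x)=\mu(x_S)/Q(x_S)$ for the ratio of the marginals on $U_S$.

\subsection{Spreading the information}
\begin{lemma}\label{spread}
With probability $\Omega(1)$ over $x\sim\mu$ and an independent labeling,
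\begin{equation}\label{good}
 f_S(x)\le L\prod_{j\in S}N_j\qquad\text{for all }S\subseteq[k].
\end{equation}
\end{lemma}
\begin{proof}
View $x$ as a bit vector, and define
\[
 \iota_i=\ln\frac{\mu(x_i\mid x_1,\ldots,x_{i-1})}{Q(x_i)},\qquad
 \iota(U)=\sum_{i\in U}\iota_i .
\]
Then $\iota([n])=\ln(1/\phi)\le AL$ and $\iota_i\le\ln(1/p_i)\le\ln4n$.

\paragraph{Step 1: three expectations.}
For a fixed $U\subseteq[n]$,
\begin{equation}\label{exp}
 \E e^{-\iota(U)}\le1,\qquad
 \E\Bigl[\frac{\mu(x\cap U)}{Q(x\cap U)}\,e^{-\iota(U)}\Bigr]\le1 .
\end{equation}
Indeed, these are the sums over $x\in\cF$ of
$\prod_{i\notin U}\mu(x_i\mid x_{<i})$, weighted by the marginals
$Q(x\cap U)$ and $\mu(x\cap U)$ respectively. For fixed $x\cap U$, the
products sum to at most one. The second bound is a pointwise form of the
conditioning step in Shearer's entropy inequality~\cite{CGFS}.

For $z\le\ln4n$ we have $z^2\le(2+\ln4n)(z+e^{-z}-1)$. This follows from
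$e^{-z}\ge1-z+z^2/2$ when $z\le0$, and from $e^{-z}\ge(2-z)/(2+z)$ when
$z\ge0$. Since $\E e^{-\iota_i}\le1$, we obtain
$\E\sum_i\iota_i^2=O(L^2)$.

\paragraph{Step 2: fixing $x$.}
The implied constants in this step do not depend on $k_0$. By Markov's
inequality, with probability at least $1/2$ we have
$\sum_i\iota_i^2=O(L^2)$, and the sum of $\iota_i$ over each level is at
least $-O(1)$. Each of these sums is then at most $O(L)$. Fix such an $x$.

Call $i$ heavy if $|\iota_i|>\ln K$, and light otherwise. There are $O(1)$
heavy items, and their values $|\iota_i|$ add up to $O(L)$. So the light
items of each level also have sum at most $O(L)$.

An item enters a given block with a probability that depends only on its
level and is at most $1/k_0$. The contribution of the light items to a
block therefore has mean at most $O(L/k_0)$ and variance
$\sigma^2=O(L^2/k_0)$. By Bennett's inequality, it exceeds its mean by
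$2\ln K$ with probability at most
\[
 \Bigl(\frac{e\sigma^2}{2\ln^2K}\Bigr)^2=O(k_0^{-2}).
\]
There are $O(k_0)$ blocks. For large $k_0$, with probability at least
$1/2$ the light contribution to every block is at most $3\ln K$.

\paragraph{Step 3: the heavy items.}
Independently, with probability $k^{-O(1)}$ the heavy items enter distinct
blocks, each of its own level. A heavy item of level $t$ has
$\iota_i\le(t+1)\ln K$. So with constant probability each block $j$ has
total at most $\ln N_j$. By \eqref{exp}, the inequalities
$f_S(x)\le Le^{\iota(U_S)}$ all hold except with probability
$2^k/L=o(1)$. This proves \eqref{good}.
\end{proof}

\subsection{Two solutions rarely share a frame}
\begin{lemma}\label{collide}
Fix $S\subseteq[k]$. Draw a labeling and $x\sim\mu$. Then draw $x'$ from
$\mu$ conditioned on $x'_S=x_S$. The probability that $x$ and $x'$ lie in
the same frame is $\lesssim V_k\prod_{j\notin S}V_j^{-1}$.
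\end{lemma}
\begin{proof}
The case $S=[k]$ is trivial, so assume $S\ne[k]$. Let $D=x\triangle x'$.

\paragraph{Step 1: the difference has full covariance.}
We claim that, except with negligible probability,
\begin{equation}\label{cov}
 L^3I+\sum_{i\in D\text{ accepted by }j}v_iv_i^\top\succeq\Gamma_{j0}/(2k)
 \qquad\text{for all }j\notin S .
\end{equation}
First perform the same construction with $Q$ in place of $\mu$. Items then
enter $D$ independently. An item accepted by some $j\notin S$ does so with
probability in $[p_i/k,2p_i]$, and Lemma~\ref{conc} applies.

In that construction, let $\beta$ be the probability that \eqref{cov}
fails given $(U_S,x_S)$, and let $\psi=Q(\cF\mid x_S)$. Passing to $\mu$
reweights $(U_S,x_S)$ by $\psi/\phi$. It makes the conditional failure
probability at most $\min(1,\beta/\psi^2)\le\sqrt\beta/\psi$. The total
failure probability is thus at most
$\E\sqrt\beta/\phi\le n^A\sqrt{\E\beta}$, which is negligible.

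\paragraph{Step 2: distributing the difference.}
Condition on $(U_S,x,x')$ satisfying \eqref{cov}. The law of $(x,x')$
depends on the labeling only through $U_S$. So the items of $D$ still
choose their blocks independently and uniformly among the accepting blocks
outside $S$. Let $j_0$ be a block of least level outside $S$. It accepts
every item outside $U_S$. Consider the vector
\[
 Y=\Bigl(\sum_{i\text{ in block }j}(x_i-x'_i)v_i\Bigr)_{j\notin S\cup\{j_0\}} .
\]
It is a sum of independent bounded vectors, one per item of $D$. Such an
item chooses $j_0$, and each other accepting block outside $S$, with
probability at least $1/k$. Its variance in a direction $(\xi_j)_j$ is
therefore at least $k^{-2}\sum_j(\xi_j\cdot v_i)^2$, where $j$ runs over
those other blocks.

By \eqref{cov} and Lemma~\ref{anti}, the probability that
$\|Y\|_\infty\le1$ is $\lesssim\prod_{j\notin S\cup\{j_0\}}V_j^{-1}$. Sets
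in the same frame satisfy $\|Y\|_\infty\le1$, and $V_{j_0}\le V_k$.
\end{proof}

\subsection{A second moment and thinning}
The next lemma is the nonuniform subsampling argument used by Dell,
Lapinskas, and Meeks~\cite{DLM} for coarse counting.

\begin{lemma}\label{thin}
Consider a $k$-partite $k$-uniform hypergraph with $X\ge1$ edges and parts
of size at most $N$, and put $H=1+\ln N$. Keep each vertex of part $j$
independently with probability $2^{-b_j}$. For every integer $b\ge0$,
\[
 \sum_{\substack{b_1+\cdots+b_k=b\\ b_j\in\mathbb Z_{\ge0}}}
 \Pr(\text{some edge is kept})\ \ge\ \frac{\min(1,X2^{-b})}{2(4H)^{k-1}} .
\]
\end{lemma}
\begin{proof}
For $k=1$ the probability is at least $1-\exp(-X2^{-b})$. For $k>1$, sort
the first part by decreasing degree. For some $t$, the first $t$ vertices
have degree at least $X/(tH)$. Take $b_1=\min(b,\lfloor\log_2t\rfloor)$.
With probability at least $1/2$, one of these vertices is kept. The degree
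$X'$ of the first kept one satisfies
$\min(1,X'2^{b_1-b})\ge\min(1,X2^{-b})/(2H)$. Apply induction to its link.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{hit}]
First take all $b_j=0$. Call $x\in\cF$ \emph{good} for the labeling if it
is available and satisfies \eqref{good}. Since $\mu\le n^AQ$,
Lemmas~\ref{conc} and~\ref{frames} show that $x\sim\mu$ is available
except with negligible probability. By Lemma~\ref{spread}, it is good with
probability $\Omega(1)$. Let $X$ count the tuples that are good members of
$\cF$. Then
\[
 \E X=\Omega(\bar X),\qquad\text{where }\ \bar X=\pi\phi\prod_j\kappa_jN_j .
\]

Consider ordered pairs of such tuples that use the same trial in exactly
the blocks of $S$. Their expected number is at most
\[
 \pi\prod_j\kappa_jN_j\prod_{j\notin S}\kappa_jN_j\cdot
 \E\sum_{x,x'}\frac{Q(x)Q(x')}{Q(x_S)} .
\]
Here the expectation is over the labeling, and the sum is over good
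$x,x'$ that share a frame and have $x_S=x'_S$. The summand equals
$\phi^2f_S(x)\,\mu(x)\,\mu(x'\mid x_S)$. By \eqref{good},
Lemma~\ref{collide} and \eqref{pi}, the expression is
\[
 \lesssim\ \frac{\bar X^2}{\pi\prod_{j\in S}\kappa_j}\cdot
 \frac{V_k}{\prod_{j\notin S}V_j}\ \approx\ \bar X^2 .
\]
Summing over $S$ gives $\E X^2\lesssim\bar X^2$. By the Paley--Zygmund
inequality, $X=\Omega(\bar X)$ with probability $\gtrsim1$.

We have $K^{4k}n^{-A}\lesssim\bar X\le n^{O(1)}$, so $\bar X\ge1$ if $k_0$
is large. If $\sum_jb_j=b$, then
$\sum_{x\in\cF}\rho_E(x)=2^{-b}\bar X$, and this lies between
$\rho_E|\cF|/e$ and $\rho_E|\cF|$. So there is an integer $0\le b=O(L)$
with $1/2<\rho_E|\cF|\le1$, and it satisfies $2^b=\Theta(\bar X)$.

Apply Lemma~\ref{thin} to the hypergraph whose vertices are the trials and
whose edges are the $X$ tuples. Take expectations over the run. The sum
over the $L^{O(1)}$ choices of $(b_1,\ldots,b_k)$ is $\gtrsim1$, so one
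choice has probability $\gtrsim1$.
\end{proof}

\section{The counting algorithm}\label{counting}
This section combines Propositions~\ref{list} and~\ref{hit}. Both main
theorems follow from a bound in terms of
\[
 \Lambda=n+(n\nu_\half)^{1/2}
 +\min\bigl\{\nu_{d-1}^{2/5},\,(n^3\nu_{d-1})^{1/4}\bigr\},
\]
which the algorithm does not need to know.

\begin{proposition}\label{additive}
Given $G$ with $Z\le G\le C$, one can estimate $Z$ within
$\varepsilon G/10$, with probability $1-O(L^{-2})$, in expected time
$K^{O(d)}\Lambda\varepsilon^{-2}$.
\end{proposition}
\begin{proof}
Put $s_E=\rho_EG$. We use the experiments with $1/4\le s_E\le s_*$, where
$s_*=J_1/\varepsilon$. Here $J_1$ and $J_2$ denote sufficiently large
powers of $L$, and $J_0=\lceil L^2/p_*\rceil$.

\paragraph{Step 1: time limits.}
In every run we list the feasible tuples by Proposition~\ref{list}. By
\eqref{ER}, $\E R_r\le3s_E\nu_r$. By Jensen's inequality and
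Lemma~\ref{trial}, a run takes expected time $K^{O(d)}s_E\Lambda$.

Perform $J_0$ preliminary runs of each $E$, and let $\tau_E$ be the
longest listing time observed. Then $\E\tau_E\le K^{O(d)}s_E\Lambda$.
Except with negligible probability, $\tau_E$ is such that a new run
exceeds it with probability at most $p_*/8$. Fix the limits, and assume
this for all $E$.

A run \emph{succeeds} if the listing ends within time $\tau_E$ and finds
at most $24s_E/p_*$ feasible tuples. Otherwise it is abandoned. By
Markov's inequality, a run succeeds with probability at least $1-p_*/4$.

\paragraph{Step 2: planted runs.}
For a feasible $x$, a run of $E$ \emph{planted at $x$} draws a labeling
and fails if $x$ is not available. Otherwise it uses the frame of $x$. In
each block it chooses a uniform trial and makes the piece of $x$ the kept
output of that trial. The other trials, the listing and the test for
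success are as usual.

Let $\sigma_E(x)$ be the probability that the planted run succeeds. Given
a labeling under which $x$ is available, the planted run is an ordinary
run conditioned on a uniformly chosen $k$-tuple of trials producing $x$.
Hence, in an ordinary run,
\begin{equation}\label{plant}
 \E\bigl[\mathbf 1_{\text{success}}\cdot\#\{\text{tuples equal to }x\}\bigr]
 =\rho_E(x)\,\sigma_E(x).
\end{equation}

\paragraph{Step 3: few solutions are missed.}
Repeat each experiment $J_0$ times, and sort the resulting sequence
$E_1,E_2,\ldots$ by $s_E$. It has length $L^{O(1)}$. We claim that, for
$1\le s\le s_*$,
\begin{equation}\label{miss}
 \sum_{x\text{ feasible}}\ \prod_{q:\,s_{E_q}\le s}\bigl(1-\sigma_{E_q}(x)\bigr)
 \ \lesssim\ G/s .
\end{equation}

Call $x$ weak if $\sigma_E(x)<p_*/2$ for all experiments with
$1/4\le s_E\le s$. Suppose a retained profile contains a family $\cF$ of
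$\lceil G/s\rceil$ weak sets. By \eqref{Qlow} and Lemma~\ref{tilt},
$Q(\cF)\ge\Omega(n^{-3d})/s_*\ge n^{-A}$. Proposition~\ref{hit} gives an
experiment $E$ with $1/2<\rho_E|\cF|\le1$, and hence $1/4\le s_E\le s$. A
run of $E$ succeeds and contains a member of $\cF$ with probability at
least $3p_*/4$. But \eqref{plant} bounds this probability by
$\sum_{x\in\cF}\rho_E(x)\sigma_E(x)<p_*/2$, a contradiction.

So each retained profile has fewer than $G/s$ weak sets. A set that is not
weak contributes at most $(1-p_*/2)^{J_0}$ to \eqref{miss}, which is
negligible. The profiles that are not retained hold a negligible fraction
of $Z$. This proves \eqref{miss}, with an implied factor independent of
$J_1$.

\paragraph{Step 4: the estimator.}
Define a score $Y_q$ as follows. Run $E_q$. If the run does not succeed or
has no feasible tuple, put $Y_q=0$. Otherwise choose $x$ uniformly among
its $R_0$ feasible tuples, and perform independent runs of
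$E_1,\ldots,E_{q-1}$ planted at $x$. Put $Y_q=R_0/\rho_{E_q}(x)$ if none
of them succeeds, and $Y_q=0$ otherwise. By \eqref{plant},
\[
 \E Y_q=\sum_{x\text{ feasible}}\sigma_{E_q}(x)
        \prod_{q'<q}\bigl(1-\sigma_{E_{q'}}(x)\bigr).
\]
The sum over $q$ telescopes. By \eqref{miss} with $s=s_*$, it differs from
$Z$ by at most $\varepsilon G/20$.

Write $s=s_{E_q}$. A successful run has $R_0\lesssim s$, and
$\rho_{E_q}(x)\ge e^{-2}s/G$ by Lemma~\ref{frames}. So
$0\le Y_q\lesssim G$. Also $\E Y_q\lesssim G/s$: for $s\ge2$ apply
\eqref{miss} at $s/2$, and for $s<2$ use $\E Y_q\le Z$. The variance of
$Y_q$ is therefore $\lesssim G^2/s$.

Average $\lceil J_2\varepsilon^{-2}/s\rceil$ independent copies of $Y_q$,
and add the averages over $q$. By Chebyshev's inequality, the result is
within $\varepsilon G/20$ of its mean with probability at least
$1-L^{-2}$.

One copy of $Y_q$ uses only experiments with $s_E\le s$, and each listing
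is stopped at its limit. Averaged over the limits, its expected cost is
$K^{O(d)}s\Lambda$. Since $s\lesssim1/\varepsilon$, all copies together
cost $K^{O(d)}\Lambda\varepsilon^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{generic}]
Start with $G=C$ and apply Proposition~\ref{additive}. If the estimate is
at least $G/4$, output it. Otherwise halve $G$ and repeat.

Suppose all estimates are accurate. When we halve, $Z<G/4+G/10<G/2$, so
the hypothesis $G\ge Z$ is preserved. When we stop, $Z\ge G/10$, so the
error is at most $\varepsilon Z$. By Lemma~\ref{tilt} there are $O(L)$
rounds. They are all accurate with probability $1-O(1/L)$. By Markov's
inequality, with probability at least $2/3$ we obtain a correct estimate
within time $O(n^\delta\Lambda\varepsilon^{-2})$.

By Lemma~\ref{nu}(a), for $d\le3$ we have $\nu_\half=O(n)$ and
$\nu_{d-1}^{2/5}=O(n^{4/5})$, so $\Lambda=O(n)$. For $d\ge4$, both
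$(n\nu_\half)^{1/2}$ and $(n^3\nu_{d-1})^{1/4}$ are $O(n^{(d+2)/4})$.
Stopping the algorithm at the resulting time bound proves
Theorem~\ref{main}. In the cases of Theorem~\ref{generic},
Lemma~\ref{nu}(b) gives $\Lambda\lesssim n$, and the logarithmic factors
are absorbed in $K^{O(d)}$.
\end{proof}

\section{Discussion}\label{discussion}
\paragraph{The exponent in $n$.}
The square root in Proposition~\ref{list} cannot be improved without
progress on $k$-SUM. Take $d=2$ and $T=0$, and replace each input number
$a$ by $(a,-a)$. The feasible tuples are the $k$-SUM solutions, and
$R_1=N^k$. Replacing $R_1^{1/2}$ by a smaller fixed power would beat the
meet-in-the-middle bound for all large $k$. This limits the search
procedure only. It is not a lower bound for counting, where deleting one
item may repair several constraints at once. The optimal exponent for
counting remains open, as does almost linear time for $d=4$.

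\paragraph{The dependence on the accuracy.}
Our factor $\varepsilon^{-2}$ comes from averaging independent scores. For
one constraint, Chen, Ma, Mao, and Zhang~\cite{CMMZ} avoid it by Fourier
evaluation and obtain a bound that is additive in $n$ and $1/\varepsilon$.
We do not know whether time $(n+1/\varepsilon)^{1+\delta}$ is possible for
two constraints.

\end{document}
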